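\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bb}{\mathscr B_b}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf Derivative Formula and Characterization of Gradient Estimates for Gruschin Type Semigroups with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the semigroup generated on $\R^m\times\R^d$ by
$$L=\frac12\big\{\Delta_x+\Tr\big(\sigma(x)\sigma(x)^*\nabla_y^2\big)\big\},$$
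where $\sigma$ is only measurable and locally bounded, and let $\Gamma$ be the square field of $L$. We prove an explicit Bismut formula which contains no derivative of $\sigma$. Its one hypothesis is a moment of order $1/2$ for the inverse of the conditional covariance, and for diagonal $\sigma$ this hypothesis is also necessary. We then determine all $\sigma$ for which the gradient estimates
$$\sqrt{\Gamma(P_tf)}\le \frac C{\sqrt t}(P_t|f|^p)^{1/p}\quad(1<p<\infty),\qquad \Gamma(P_tf)^{p/2}\le CP_t\Gamma(f)^{p/2}\quad(1\le p<\infty)$$
hold. Each of them, for each $p$, is equivalent to the matrix reverse H\"older condition $RH_\infty$ for $\sigma\sigma^*$. The formula is also extended to a model with drifts.
\end{abstract}

\noindent AMS subject Classification: 60J60, 60H30, 35H20.\\
Keywords: Gruschin semigroup, derivative formula, gradient estimate, reverse H\"older condition.

\section{Introduction}

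A Bismut formula \cite{B,EL} writes the derivative of a diffusion semigroup as the expectation of the test function against a random weight, so that moments of the weight give gradient estimates. The weight is usually built from the derivative of the stochastic flow, and therefore involves derivatives of the coefficients. We show that for Gruschin type operators these derivatives can be dispensed with, and that the validity of the gradient estimates is decided by the size of the coefficient alone.

Let $\sigma:\R^m\to\R^d\otimes\R^d$ be Borel measurable and locally bounded, and put $A=\sigma\sigma^*$. Consider
$$L=\frac12\big\{\Delta_x+\Tr(A(x)\nabla_y^2)\big\},\qquad \Gamma(f)=|\nabla_xf|^2+|\sigma(x)^*\nabla_yf|^2 .$$
The $L$-diffusion $Z_t=(X_t,Y_t)$ starting at $z=(x,y)$ is
\begin{equation}\label{sde}
X_t=x+B_t,\qquad Y_t=y+\int_0^t\sigma(X_s)\dd\tilde B_s,
\end{equation}
where $B,\tilde B$ are independent Brownian motions on $\R^m,\R^d$. We write $P_tf(z)=\E^zf(Z_t)$, and $\E^x$ for expectations which involve only $X$. Given $B$, the vector $Y_t-y$ is centered Gaussian with covariance $Q_t=Q_{0,t}$, where
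$$Q_{s,t}=\int_s^tA(X_r)\dd r .$$
We always assume that no $\xi\ne0$ satisfies $\sigma^*\xi=0$ a.e.; for such a $\xi$ the coordinate $\la\xi,Y_t\ra$ would be a constant parameter.

The two basic gradient estimates are
\begin{align}
\Gamma(P_tf)&\le CP_t\Gamma(f),\qquad t>0,\label{DM}\\
\Gamma(P_tf)&\le \frac CtP_tf^2,\qquad t>0.\label{RP}
\end{align}
On the Heisenberg group, \eqref{DM} is due to Driver and Melcher \cite{DM} and its first power version to H.-Q. Li \cite{Li}; see also \cite{BBBC}. For the present model, F.-Y. Wang \cite[Theorem 1.1]{W} obtained a Bismut formula by Malliavin calculus, assuming that $\sigma\in C^1$ and
\begin{equation}\label{WA}
\E^x\bigg\{\|Q_T^{-1}\|^2\int_0^T\big(\|\nabla\sigma\|^4+\|\sigma\|^4+1\big)(X_t)\dd t\bigg\}<\infty .
\end{equation}
He deduced \eqref{RP} and its $L^p$ versions when $A(x)$ is comparable with $|x|^{2l}I$ for some $l\ge1$ and $\|\nabla\sigma(x)\|\le b|x|^{l-1}$. Wang and Xu \cite{WX} then proved log-Harnack inequalities by coupling, in particular for $\sigma=|x|^lI$ with any $l>0$, and Fan and Yu \cite{FY} treated fractional noise. On the analytic side, Robinson and Sikora \cite{RS} proved Gaussian upper bounds for measurable coefficients comparable with powers of $|x|$. Gradient bounds are known for models which lift to Lie groups \cite{DS} and for certain exact power weights \cite{He}. Very recently Baudoin and Yang \cite{BY} showed that on doubling Dirichlet spaces the first power version of \eqref{DM} is equivalent to the $L^\infty$ version of \eqref{RP}. In particular they obtained \eqref{DM} for $\partial_x^2+x^{2l}\partial_y^2$, $l\in\mathbb N$, which was left open in \cite{W}. These results give sufficient conditions on $\sigma$, or compare one gradient estimate with another. Our aim is to find conditions on $\sigma$ which are necessary and sufficient.

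We begin with the formula. For a matrix $Q\ge0$, let $g_Q$ be the density of $N(0,Q)$ if $Q$ is invertible; otherwise put $g_Q=0$ and $\|Q^{-1}\|=\infty$. When $Q_T$ is invertible, define
$$s_k=2^{-k}T,\qquad R_k=\frac{g_{Q_{s_k,T}}(Y_T-y)}{g_{Q_T}(Y_T-y)},\qquad k\ge0 .$$
Note that $R_0=0$.

\begin{thm}\label{T1} Fix $T>0$ and $z=(x,y)\in\R^{m+d}$.

$(1)$ Assume that
\begin{equation}\label{H}
\E^x\|Q_T^{-1}\|^{1/2}<\infty .
\end{equation}
Then for $v=(v_1,v_2)\in\R^{m+d}$ the series
\begin{equation}\label{M}
M_T(v)=\la Q_T^{-1}v_2,Y_T-y\ra+\sum_{k=1}^\infty\frac{\la v_1,B_{s_k}\ra}{s_k}\,(R_k-R_{k-1})
\end{equation}
converges absolutely in $L^1(\PP)$, and
$$\nabla_vP_Tf(z)=\E^z\{f(Z_T)M_T(v)\},\qquad f\in\Bb(\R^{m+d}).$$
More precisely, as $v\to0$,
\begin{equation}\label{Fr}
\sup_{\|f\|_\infty\le1}\big|P_Tf(z+v)-P_Tf(z)-\E^z\{f(Z_T)M_T(v)\}\big|=o(|v|).
\end{equation}

$(2)$ Suppose that $A\ge c\,{\rm diag}(A_{11},\dots,A_{dd})$ a.e.\ for some $c>0$. If there is a constant $C$ such that $|\nabla_yP_Tf(z)|\le C\|f\|_\infty$ for all $f\in C_b^1(\R^{m+d})$, then \eqref{H} holds.
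\end{thm}

Clearly \eqref{WA} implies \eqref{H}. The assumption on $A$ in (2) holds if $d=1$, if $\sigma$ is diagonal, or if the eigenvalues of $A(x)$ are uniformly comparable with each other. In these cases a Bismut formula with an integrable weight exists if and only if \eqref{H} holds. We do not claim this converse for arbitrary matrices. The exponent $1/2$ cannot be lowered in any dimension: for $\sigma=1_{\{x_1>0\}}I$ and $x=0$, the arcsine law shows that $\E\|Q_T^{-1}\|^\theta<\infty$ exactly when $\theta<1/2$.

To estimate the weight, let $A_r(x)$ be the mean of $A$ over the Euclidean ball $\BB(x,r)\subset\R^m$, and consider the following condition.

\paragraph{(RH)} There is a constant $K\ge1$ such that for all $x\in\R^m$ and $r>0$,
$$A(w)\le KA_r(x)\quad\text{for a.e. }w\in\BB(x,r)$$
in the sense of quadratic forms.

\medskip
For $d=1$ this is the reverse H\"older class $RH_\infty$, which appears in the work of Franchi, Guti\'errez and Wheeden \cite{FGW} on Sobolev--Poincar\'e inequalities for Gruschin type operators. Under {\bf(RH)} the matrices $A_r(x)$ are invertible (Lemma \ref{L31}), and we put
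$$|v|_{x,T}=\frac{|v_1|+|A_{\sqrt T}(x)^{-1/2}v_2|}{\sqrt T}.$$

\begin{thm}\label{T2} Assume {\bf(RH)}. Then \eqref{H} holds for all $x$ and $T$. For every $q\in[1,\infty)$ there are $c,C>0$, depending only on $m,d,K,q$, such that for all $z=(x,y)$, $v$ and $T$,
\begin{equation}\label{two}
c|v|_{x,T}\le\sup_{\|f\|_\infty\le1}|\nabla_vP_Tf(z)|\le\big(\E^z|M_T(v)|^q\big)^{1/q}\le C|v|_{x,T}.
\end{equation}
Consequently, for every $p>1$ there is $C_p=C(m,d,K,p)$ such that
\begin{equation}\label{grad}
|\nabla_vP_Tf(z)|\le C_p|v|_{x,T}\,(P_T|f|^p)^{1/p}(z),\qquad f\in\Bb(\R^{m+d}).
\end{equation}
\end{thm}

The next theorem shows that {\bf(RH)} is the exact condition. The inequalities in it are required for all $t>0$, almost everywhere on $\R^{m+d}$.

\begin{thm}\label{T3} The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] {\bf(RH)} holds.
\item[$(2)$] For every $p\in(1,\infty)$ there is $C>0$ such that
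$$\sqrt{\Gamma(P_tf)}\le Ct^{-1/2}(P_t|f|^p)^{1/p},\qquad f\in\Bb(\R^{m+d}).$$
\item[$(3)$] There is $C>0$ such that
$$\sqrt{\Gamma(P_tf)}\le CP_t\sqrt{\Gamma(f)},\qquad f\in C_c^\infty(\R^{m+d}).$$
\item[$(4)$] There are $p\in[1,\infty)$ and $C_0>0$ such that
$$|\sigma^*\nabla_yP_tf|\le C_0\Big\{P_t\big(t^{-1/2}|f|+\sqrt{\Gamma(f)}\,\big)^p\Big\}^{1/p},\qquad f\in C_c^\infty(\R^{m+d}).$$
\end{enumerate}
The constants in $(2)$ and $(3)$ depend only on $m,d,K$, and in $(2)$ also on $p$. Conversely, $(4)$ gives {\bf(RH)} with $K$ depending only on $m,p,C_0$.
\end{thm}

Each estimate in the abstract follows from (2) or (3) and implies (4). So each of them, and in particular each of \eqref{DM} and \eqref{RP}, is equivalent to {\bf(RH)}. No doubling property is assumed here. The implication $(1)\Rightarrow(3)$ is obtained by combining (2) with the theorem of Baudoin and Yang; nothing else in the proofs uses \cite{BY}.

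The range of $p$ is optimal. Statement (2) always fails for $p=1$, as one sees from functions of $x$ alone. Its version for $p=\infty$, namely $\sqrt{\Gamma(P_tf)}\le Ct^{-1/2}\|f\|_\infty$, does not imply {\bf(RH)}. Indeed, for $m=1$ and $\sigma(x)=\e^xI$, which violates {\bf(RH)}, it follows from the $L^1$ bound $Ct^{-1/2}$ for the gradient of the heat kernel on $ax+b$ groups \cite{HS,MOV}.

Since {\bf(RH)} is preserved when $A$ is replaced by a comparable measurable matrix, so are the gradient estimates. Here are two special cases.

\begin{cor}\label{C4} Statements $(2)$ and $(3)$ of Theorem \ref{T3} hold in the following situations.

$(a)$ $c_1|x|^{2l}I\le A(x)\le c_2|x|^{2l}I$ a.e.\ for some $l\ge0$ and $c_1,c_2>0$. In this case, for every $p>1$,
$$|\nabla_vP_Tf(x,y)|\le C_p(P_T|f|^p)^{1/p}(x,y)\bigg(\frac{|v_1|}{\sqrt T}+\frac{|v_2|}{\sqrt{T(|x|^2+T)^l}}\bigg).$$

$(b)$ The entries of $\sigma$ are polynomials of degree at most $n$. In this case the constants depend on $\sigma$ only through $m,d,n$.
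\end{cor}

Part (a) gives the estimate of \cite[Corollary 1.2]{W} without the restriction $l\ge1$ and without any continuity of $\sigma$. In the opposite direction, \eqref{DM} and \eqref{RP} both fail on $\R^2$ for the smooth bounded coefficients $\sigma(x)=\e^{-1/x^2}$ and $\sigma(x)=(1+\e^{-x})^{-1}$. For these, {\bf(RH)} is violated on $(0,r)$ as $r\to0$ and on $(-r,0)$ as $r\to\infty$ respectively.

Theorems \ref{T1} and \ref{T2} are proved in Sections 2 and 3, and Theorem \ref{T3} and Corollary \ref{C4} in Section 4. Section 5 carries the formula over to the more general model of \cite[Section 4]{W}. Since $X$ spends no time in a Lebesgue null set, inequalities for $A$ which hold a.e.\ may be used inside time integrals.

\section{Proof of Theorem \ref{T1}}

If the noise of $Y$ is switched off during $[0,s]$, the law of $Z_T$ depends on $x$ only through the Euclidean heat kernel at time $s$, which can be differentiated. We restore the noise one dyadic time interval after another. Comparing a process with one which is simplified on a short time interval is a known way to prove existence of densities \cite{FP,DR}; there the interval is the final one.

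\begin{lem}\label{L21} Let $Q'\le Q$ be positive definite and $\delta=\Tr\{Q'^{-1}(Q-Q')\}$. For every $q\ge1$ there is $c_q$, depending only on $q$, such that
$$\bigg(\int_{\R^d}\Big|\frac{g_{Q'}}{g_Q}-1\Big|^qg_Q\bigg)^{1/q}\le c_q\,\delta\,(1+\delta)^{d(q-1)/(2q)}.$$
\end{lem}

\begin{proof} For $\theta\in[0,1]$ let $G_\theta=Q'+\theta(Q-Q')$ and $H_\theta=G_\theta^{-1/2}(Q-Q')G_\theta^{-1/2}$. Then $H_\theta\ge0$, $\Tr H_\theta\le\delta$ and
$$\partial_\theta g_{G_\theta}=\ell_\theta\,g_{G_\theta},\qquad \ell_\theta(\eta)=\tfrac12\big\{\la H_\theta G_\theta^{-1/2}\eta,G_\theta^{-1/2}\eta\ra-\Tr H_\theta\big\}.$$
Diagonalizing $H_\theta$ and using Minkowski's inequality gives $\int|\ell_\theta|^qg_{G_\theta}\le(c_q\delta)^q$. Moreover $g_{G_\theta}/g_Q\le(\det Q/\det Q')^{1/2}\le(1+\delta)^{d/2}$. Hence
$$\int\Big|\frac{\partial_\theta g_{G_\theta}}{g_Q}\Big|^qg_Q\le(c_q\delta)^q(1+\delta)^{d(q-1)/2},$$
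and it remains to take $q$-th roots and integrate over $\theta$.
\end{proof}

In the rest of this section $z$ and $T$ are fixed, and $C$ may depend on $m,d,T,x,\sigma$. Let $\lambda(Q)$ be the smallest eigenvalue of $Q$ and put
$$\psi_s(Q)=\frac s{s+\lambda(Q)},\qquad\gamma(s)=s+\E^x\psi_s(Q_T),\qquad b_k=\frac{\gamma(s_k)}{\sqrt{s_k}}.$$
Since $\sum_k\sqrt{s_k}/(s_k+\lambda)\le C\lambda^{-1/2}$ for all $\lambda>0$, condition \eqref{H} implies
\begin{equation}\label{sum}
\sum_{k\ge1}b_k<\infty .
\end{equation}
Let $\kappa=\sup_{\BB(x,1)}\|A\|$ and $\tau=\inf\{t\ge0:|X_t-x|\ge1\}$. Then
\begin{equation}\label{exit}
Q_t\le\kappa tI\ \text{ on }\{\tau>t\},\qquad\PP^w(\tau\le t)\le|w-x|^2+mt .
\end{equation}
Lemma \ref{L21} with $q=1$ and the trivial bound $2$ give
\begin{equation}\label{tv}
\|g_Q-g_{Q'}\|_{L^1}+\|N(0,Q)-g_{Q'}(\eta)\dd\eta\|_{var}\le C\psi_s(Q')\quad\text{if }0\le Q'\le Q\le Q'+\kappa sI.
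\end{equation}
This includes singular $Q'$, for which $\psi_s(Q')=1$. Finally, the transition density $h_s(x,w)$ of $X$ satisfies
\begin{equation}\label{hk}
|\nabla^jh_s(\cdot,w)(x')|\le Cs^{-j/2}h_{2s}(x,w),\qquad|x'-x|\le\sqrt s,\quad j=0,1,2.
\end{equation}

\begin{lem}\label{L22} For $0<s\le T/2$ let $\Phi_s(w)=\E^w\psi_s(Q_{s,T-s})+\PP^w(\tau\le s)$. Then
$$\int h_{2s}(x,w)\Phi_s(w)\dd w\le C\gamma(s),\qquad\sup_{|x'-x|\le\sqrt s}\Phi_s(x')\le C\gamma(s).$$
\end{lem}

\begin{proof} Let $t\le3s$ and $t'\ge T\vee t$. On $\{\tau>3s\}$ we have $Q_T\le Q_{t,t'}+3\kappa sI$, so that $\psi_s(Q_{t,t'})\le(1+3\kappa)\psi_s(Q_T)$. With \eqref{exit} this yields
\begin{equation}\label{shift}
\E^x\psi_s(Q_{t,t'})\le C\gamma(s).
\end{equation}
By the Markov property, the integral in the lemma is at most $\E^x\psi_s(Q_{3s,T+s})+\PP^x(\tau\le3s)$. For $|x'-x|\le\sqrt s$, the Markov property and \eqref{hk} give
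$$\E^{x'}\psi_s(Q_{s,T-s})=\int h_s(x',w)\,\E^w\psi_s(Q_{T-2s})\dd w\le C\,\E^x\psi_s(Q_{2s,T}).$$
Both assertions now follow from \eqref{shift} and \eqref{exit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] (1) Let $\|f\|_\infty\le1$. All estimates below are uniform in such $f$.

(a) \emph{The derivative in $x$.} Put
$$u_k(x')=\E^{x'}\int_{\R^d}f(X_T,y+\eta)\,g_{Q_{s_k,T}}(\eta)\dd\eta,\qquad D_k=u_k-u_{k-1},$$
so that $u_0=0$. Let $k\ge1$ and $s=s_k$. By the Markov property at time $s$,
$$D_k(x')=\int h_s(x',w)F_k(w)\dd w,$$
where
$$F_k(w)=\E^w\int_{\R^d}f(X_{T-s},y+\eta)\,\big(g_{Q_{0,T-s}}-g_{Q_{s,T-s}}\big)(\eta)\dd\eta .$$
From \eqref{exit} and \eqref{tv} we get
$$|F_k(w)|\le\E^w\|g_{Q_{0,T-s}}-g_{Q_{s,T-s}}\|_{L^1}\le C\Phi_s(w).$$
In the same way $|P_Tf(x',y)-u_k(x')|\le C\Phi_s(x')$, because $\psi_s(Q_{s,T})\le\psi_s(Q_{s,T-s})$. So \eqref{hk} and Lemma \ref{L22} show that for $|x'-x|\le\sqrt{s_k}$,
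\begin{equation}\label{three}
|\nabla D_k(x')|\le Cb_k,\quad\|\nabla^2D_k(x')\|\le\frac{Cb_k}{\sqrt{s_k}},\quad|P_Tf(x',y)-u_k(x')|\le C\sqrt{s_k}\,b_k .
\end{equation}

Let $N_k$ be the $k$-th term of the series in \eqref{M}. Under $\PP^z$, the conditional density of $Y_T-y$ given $B$ is $g_{Q_T}>0$. Also $\nabla_{v_1}\log h_s(\cdot,X_s)(x)=\la v_1,B_s\ra/s$. Therefore
\begin{equation}\label{term}
\begin{split}
&\E^z\{f(Z_T)N_k\}=\nabla_{v_1}D_k(x),\\
&\E^z|N_k|\le C\int|\nabla_{v_1}h_s(\cdot,w)(x)|\,\Phi_s(w)\dd w\le C|v_1|b_k .
\end{split}
\end{equation}
By \eqref{sum}, the series converges absolutely in $L^1(\PP)$.

For small $v_1\ne0$ choose $n$ with $\sqrt{s_{n+1}}<|v_1|\le\sqrt{s_n}$, and write
$$P_Tf(\cdot,y)=\sum_{k=1}^nD_k+\big(P_Tf(\cdot,y)-u_n\big).$$
We apply Taylor's formula to $D_1,\dots,D_n$. By \eqref{three} and \eqref{term},
\begin{equation}\label{dx}
\begin{split}
&\big|P_Tf(x+v_1,y)-P_Tf(x,y)-\E^z\{f(Z_T)M_T(v_1,0)\}\big|\\
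&\qquad\le C|v_1|\bigg(\sum_{k=1}^n2^{(k-n)/2}b_k+\sum_{k\ge n}b_k\bigg)=o(|v_1|),
\end{split}
\end{equation}
where the last step uses \eqref{sum}.

(b) \emph{The derivative in $y$.} We have
$$P_Tf(x,y+v_2)=\E^x\int f(X_T,y+\eta)\,g_{Q_T}(\eta-v_2)\dd\eta,$$
and for invertible $Q$,
$$\int\big|g_Q(\eta-v_2)-g_Q(\eta)-\la Q^{-1}v_2,\eta\ra g_Q(\eta)\big|\dd\eta\le C\big(|Q^{-1/2}v_2|\wedge|Q^{-1/2}v_2|^2\big).$$
By \eqref{H}, $\E^z|M_T(0,v_2)|\le\E^x|Q_T^{-1/2}v_2|<\infty$, and dominated convergence gives \eqref{Fr} for $v=(0,v_2)$.

For general $v$, apply \eqref{dx} to $f_{v_2}=f(\cdot,\cdot+v_2)$:
$$P_Tf(z+v)-P_Tf(x,y+v_2)=\E^z\{f_{v_2}(Z_T)M_T(v_1,0)\}+o(|v_1|).$$
The law of $Z_T$ is absolutely continuous. Hence so are the finite signed measures $\E^z\{M_T(e_i,0);Z_T\in\cdot\}$, where $e_1,\dots,e_m$ is a basis of $\R^m$. Translations are continuous in $L^1$, so replacing $f_{v_2}$ by $f$ in the last expectation causes an error $o(|v|)$. This proves \eqref{Fr}.

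(2) Let $\varphi_1(r)=\int_0^r\e^{-u^2/2}\dd u$ and $f(x',y')=\varphi_1((y_i'-y_i)/\ve)$. Then
$$\E^x\big(\ve^2+(Q_T)_{ii}\big)^{-1/2}=\partial_{y_i}P_Tf(z)\le C\|\varphi_1\|_\infty .$$
Letting $\ve\downarrow0$ gives $\E^x(Q_T)_{ii}^{-1/2}<\infty$ for each $i$. Since $\lambda(Q_T)\ge c\min_i(Q_T)_{ii}$, \eqref{H} follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section {\bf(RH)} is assumed, and $c,C,N$ are positive constants depending only on $m,d,K$ and on the order of the moment being estimated.

\begin{lem}\label{L31} For all $x,x'\in\R^m$ and $r,r'>0$, the matrix $A_{r'}(x')$ is invertible and
$$A_r(x)\le C\Big(\frac{r+r'+|x-x'|}{r'}\Big)^NA_{r'}(x').$$
\end{lem}

\begin{proof} Choose $\theta\in(0,1)$ with $K(1-\theta^m)=1/2$. By {\bf(RH)}, the integral of $A$ over $\BB(x',R)\setminus\BB(x',\theta R)$ is at most half of its integral over $\BB(x',R)$. Thus $\int_{\BB(x',R)}A\le2\int_{\BB(x',\theta R)}A$, and by iteration $A_R(x')\le C(R/r')^NA_{r'}(x')$ for $R\ge r'$. For $R=r+r'+|x-x'|$ we have $\BB(x,r)\subset\BB(x',R)$, so $A_r(x)\le KA_R(x')$. This proves the inequality. It shows that $A_{r'}(x')\xi=0$ forces $\sigma^*\xi=0$ a.e., that is, $\xi=0$.
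\end{proof}

Given $z=(x,y)$ and $r>0$, make the change of variables
\begin{equation}\label{scale}
x'=x+r\hat x,\qquad y'=y+rA_r(x)^{1/2}\hat y,\qquad t=r^2\hat t .
\end{equation}
It turns \eqref{sde} into the same model with coefficient $\hat\sigma(\hat x)=A_r(x)^{-1/2}\sigma(x+r\hat x)$, which satisfies {\bf(RH)} with the same $K$ and has $\hat A_1(0)=I$. The square field is multiplied by $r^2$. If $r=\sqrt T$, then $M_T(v)$ becomes $\hat M_1(\hat v)$ with $\hat v=r^{-1}(v_1,A_r(x)^{-1/2}v_2)$. So it suffices to prove Theorem \ref{T2} when
\begin{equation}\label{norm}
z=0,\qquad T=1,\qquad A_1(0)=I .
\end{equation}
In this case {\bf(RH)} and Lemma \ref{L31} give $A(w)\le C(1+|w|)^NI$ a.e. With $X^*=\sup_{t\le1}|X_t|$, we thus have for $s,r\in(0,1]$ and $w\in\R^m$,
\begin{equation}\label{size}
Q_s\le Cs(1+X^*)^NI,\qquad A_r(w)\ge c\Big(\frac r{1+|w|}\Big)^NI .
\end{equation}

\begin{lem}\label{L32} Under \eqref{norm}, $\E\|Q_{1/2,1}^{-1}\|^q\le C$ for every $q\ge1$.
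\end{lem}

\begin{proof} Write $Q=Q_{1/2,1}$. Fix a unit vector $\xi$ and an integer $n\ge1$. Let $r^2=1/(2n)$, $t_j=\frac12+jr^2$, and for $0\le j<n$ put
$$S_j=\int_{t_j}^{t_{j+1}}\la A(X_t)\xi,\xi\ra1_{\{|X_t-X_{t_j}|<r\}}\dd t,\qquad\alpha_j=r^2\la A_r(X_{t_j})\xi,\xi\ra .$$
By {\bf(RH)}, $S_j\le K\alpha_j$ a.s. Let $(\mathscr G_t)$ be the filtration of $B$. Since $h_t(w,w')\ge cr^{-m}$ for $t\in[r^2/2,r^2]$ and $|w-w'|<r$, we have $\E(S_j|\mathscr G_{t_j})\ge2c_0\alpha_j$ with $c_0=c_0(m)>0$. These two bounds imply
$$\PP(S_j\ge c_0\alpha_j\,|\,\mathscr G_{t_j})\ge c_0/K .$$
So, outside an event of probability at most $(1-c_0/K)^n$, some $j$ satisfies $\la Q\xi,\xi\ra\ge S_j\ge c_0\alpha_j$. On $\{X^*\le n\}$, \eqref{size} gives $c_0\alpha_j\ge3\ve_n$, where $\ve_n=cn^{-2N-1}$. Hence
$$\PP\big(\la Q\xi,\xi\ra<3\ve_n,\ X^*\le n\big)\le(1-c_0/K)^n .$$

We pass to the smallest eigenvalue by the usual net argument (cf.\ \cite[Lemma 2.3.1]{N}). On $\{X^*\le n\}$ we have $\|Q\|\le C_1n^N$. The unit sphere has a net of mesh $\ve_n/(C_1n^N)$ with at most $Cn^C$ points. If $X^*\le n$ and $\lambda(Q)<\ve_n$, then $\la Q\xi,\xi\ra<3\ve_n$ at one of these points. Therefore
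$$\PP(\lambda(Q)<\ve_n)\le Cn^C(1-c_0/K)^n+\PP(X^*>n)\le C\e^{-cn},\qquad n\ge1,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] Assume \eqref{norm}. As $Q_1\ge Q_{1/2,1}$, Lemma \ref{L32} gives \eqref{H}. It also gives $\|M_1(0,v_2)\|_{L^q}\le C|v_2|$, since given $B$ this variable is centered Gaussian with variance $\la Q_1^{-1}v_2,v_2\ra$. For $k\ge1$, \eqref{size} yields
$$\Tr\big(Q_{s_k,1}^{-1}Q_{s_k}\big)\le s_kW,\qquad W:=C\|Q_{1/2,1}^{-1}\|(1+X^*)^N,$$
and every moment of $W$ is bounded by Lemma \ref{L32}. Applying Lemma \ref{L21} conditionally on $B$, we obtain
$$\E|R_k-1|^{2q}\le Cs_k^{2q}\,\E\big\{W^{2q}(1+W)^{dq}\big\}\le Cs_k^{2q}.$$
The resulting bound also holds for $k=0$. By the H\"older and Minkowski inequalities,
$$\|M_1(v_1,0)\|_{L^q}\le\sum_{k\ge1}\frac{\|\la v_1,B_{s_k}\ra\|_{L^{2q}}}{s_k}\,\|R_k-R_{k-1}\|_{L^{2q}}\le C|v_1|\sum_{k\ge1}\sqrt{s_k}\le C|v_1| .$$
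With Theorem \ref{T1} and H\"older's inequality, this proves \eqref{grad} and the last two inequalities in \eqref{two}.

For the first inequality, take unit vectors $e,\xi$ with $\la e,v_1\ra=|v_1|$ and $\la\xi,v_2\ra=|v_2|$. If $f(x',y')=\sin\la e,x'\ra$, then $\nabla_vP_1f(0)=\e^{-1/2}|v_1|$. If $f(x',y')=\sin\la\xi,y'\ra$, then $\nabla_vP_1f(0)=|v_2|\,\E\e^{-\la Q_1\xi,\xi\ra/2}\ge c|v_2|$ by \eqref{size} and Jensen's inequality.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C4}}

Each of (2) and (3) obviously implies (4). We prove $(1)\Rightarrow(2)$, $(4)\Rightarrow(1)$ and $(1)\Rightarrow(3)$.

\begin{proof}[Proof of $(1)\Rightarrow(2)$] At a Lebesgue point $x$ of $A$ we have $A(x)\le KA_r(x)$ for all $r>0$, that is, $\|A_r(x)^{-1/2}\sigma(x)\|\le\sqrt K$. Apply \eqref{grad} to $v=(u_1,\sigma(x)u_2)$ and take the supremum over $|u_1|^2+|u_2|^2\le1$. By \eqref{grad}, $P_tf$ is locally Lipschitz, so its classical and weak gradients agree.
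\end{proof}

The idea of the converse is the following. If $A$ grows too fast somewhere, we find a point $x$ at distance $\ve$ from the boundary of a ball in which $A$ decays rapidly inwards. With probability of order $\ve$, the process $X$ reaches the interior while a component of $Y$ moves only by order $\ve$. This event contributes a quantity of order one to the derivative in $y$, whereas (4) allows only $\ve^{1/p}$.

\begin{proof}[Proof of $(4)\Rightarrow(1)$] By Jensen's inequality we may assume $p\ge2$. In this proof $c,C$ depend only on $m,p,C_0$. Fix $\xi\in\R^d$, and let $a=|\sigma^*\xi|^2$ and $D=\BB(0,3/2)$. Statement (4) is preserved, with the same constant, when $\sigma$ is replaced by $\sigma(x_0+r\,\cdot)$. So it suffices to prove
\begin{equation}\label{goal}
\esssup_Da\le C\int_Da ,
\end{equation}
and then to let $\xi$ run through a countable dense set.

(a) \emph{Choice of a point and of test functions.} For $f\in C_c^\infty$ we have $\nabla_yP_1f=P_1\nabla_yf$, and both sides of (4) are continuous in $y$. Using a countable family of test functions and $C^1$ approximation with supports in a fixed compact set, we find a null set $\mathscr N\subset\R^m$ such that (4) with $t=1$ holds at $(x,0)$ for all $x\notin\mathscr N$ and all $f\in C_c^\infty$. By a cut-off in $y$ it then holds there for
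$$f(x',y')=\chi(x')\,\varphi(\la\xi,y'\ra/\ve),\qquad0\le\chi\in C_c^\infty(\R^m),\quad\varphi\in C_b^\infty(\R),\quad\ve>0 .$$

Let $n\ge5$ be an integer to be fixed in (b), and let $\Theta=\esssup_{|w|<2}a(w)(2-|w|)^n$. It is finite, and we may assume that it is positive. Choose $x\in\BB(0,2)\setminus\mathscr N$ with $a(x)(2-|x|)^n\ge\Theta/2$. After multiplying $\xi$ by a constant, we have
\begin{equation}\label{pick}
a(x)=1,\qquad a(w)\le2\Big(\frac{2-|x|}{2-|w|}\Big)^n\quad\text{for a.e. }w\in\BB(0,2).
\end{equation}
From now on the process starts at $(x,0)$. With $\zeta=\la\xi,Y_1\ra/\ve$, (4) gives
\begin{equation}\label{test}
\frac{|\E\{\chi(X_1)\varphi'(\zeta)\}|}\ve\le C_0\Big\|(\chi+|\nabla\chi|)(X_1)\,|\varphi(\zeta)|+\frac{(\chi\sqrt a)(X_1)}\ve\,|\varphi'(\zeta)|\Big\|_{L^p}.
\end{equation}
We shall use $\varphi_1(r)=\int_0^r\e^{-u^2/2}\dd u$ and $\varphi_2(r)=r\e^{-r^2/2}$. Put
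$$S=\int_0^1a(X_t)\dd t,\qquad U=(1+S/\ve^2)^{-1/2}.$$
Given $B$, the variable $\zeta$ has law $N(0,S/\ve^2)$. Hence
\begin{equation}\label{U}
\E\big(\varphi_1'(\zeta)\big|B\big)=U,\qquad\E\big(\varphi_2'(\zeta)\big|B\big)=U^3 .
\end{equation}

(b) \emph{If $n$ is large enough, depending only on $m,p,C_0$, then $|x|<1$.} In this step the constants do not depend on $n$. Suppose that $|x|\ge1$ and put
$$\ve=\frac{2-|x|}n\le\frac1n,\qquad R=|x|+\ve\in[1,2),\qquad\delta(w)=R-|w| .$$
Since $2-|w|=(n-1)\ve+\delta(w)$, \eqref{pick} implies that a.e.\ on $\BB(0,R)$,
\begin{equation}\label{decay}
a\le2\Big(\frac n{n-1}\Big)^n\Big(1+\frac\delta{(n-1)\ve}\Big)^{-n}\le8\Big(1+\frac\delta{4\ve}\Big)^{-4}.
\end{equation}

Let $\phi$ be the first Dirichlet eigenfunction of $\BB(0,R)$, with $\Delta\phi=-\mu\phi$ and $\phi(0)=1$. As $R\in[1,2)$, we have $\mu\le C$, $c\delta\le\phi\le C\delta$ and $\phi^2+|\nabla\phi|^2\ge c$. Set
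$$u=\phi/\ve,\qquad V=\omega(u),\qquad\omega(u)=\frac{u^2}{1+u}.$$
Then $u\omega'(u)\le2\omega(u)$ and $\omega''(u)=2(1+u)^{-3}\ge2(1+u)^{-4}\omega(u)$. Using $u^2\le(1+u)^4$ and \eqref{decay}, we obtain a.e.\ on $\BB(0,R)$
$$\frac12\Delta V\ge\Big(\frac{|\nabla\phi|^2}{\ve^2(1+u)^4}-\mu\Big)V\ge\Big(\frac{\phi^2+|\nabla\phi|^2}{\ve^2(1+u)^4}-\mu-1\Big)V\ge\Big(\frac{ca}{\ve^2}-C\Big)V .$$
Let $\tau$ now be the exit time of $X$ from $\BB(0,R)$. The function $V$ vanishes on the boundary, $V\le C\delta/\ve$, and $V(x)\ge c$ because $\delta(x)=\ve$. So It\^o's formula gives
$$c\le V(x)\le\e^C\,\E\big\{V(X_1)\e^{-cS/\ve^2};\tau>1\big\}\le\frac C\ve\,\E\big\{\delta(X_1)U^3;\tau>1\big\}.$$
Thus the last expectation is at least $3\beta\ve$ for some $\beta=\beta(m)\in(0,1)$. Comparison with a half-space shows that $\PP(\tau>1)\le\ve$, so the event $\{\delta(X_1)<\beta\}$ contributes at most $\beta\ve$ to it. As $\delta\le2$, we conclude that
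\begin{equation}\label{low}
\E\big\{U^3;\delta(X_1)\ge\beta\big\}\ge\beta\ve .
\end{equation}

Choose smooth functions $0\le\chi_1,\chi_2\le1$ with $|\nabla\chi_i|\le C$ such that
\begin{align*}
&\chi_2=1\text{ on }\{\delta\ge\beta\},&&{\rm supp}\,\chi_2\subset\{\delta\ge\beta/2\},\\
&\chi_1=1\text{ on }\{\delta\ge\beta/2\},&&{\rm supp}\,\chi_1\subset\{\delta\ge\beta/4\}.
\end{align*}
By \eqref{decay}, $\sqrt a\le C\ve$ a.e.\ on $\{\delta\ge\beta/4\}$. Hence \eqref{test} for $(\chi_1,\varphi_1)$, together with \eqref{U}, gives
$$\E\{\chi_1(X_1)U\}\le C\ve .$$
Now apply \eqref{test} to $(\chi_2,\varphi_2)$. Since $(|\varphi_2|+|\varphi_2'|)^p\le C\varphi_1'$, it follows from \eqref{low} and \eqref{U} that
$$\beta\le\frac{\E\{\chi_2(X_1)U^3\}}\ve\le C\big(\E\{\chi_1(X_1)\varphi_1'(\zeta)\}\big)^{1/p}=C\big(\E\{\chi_1(X_1)U\}\big)^{1/p}\le Cn^{-1/p}.$$
This is false for large $n$. We fix such an $n$.

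(c) \emph{Proof of \eqref{goal}.} Now $|x|<1$, so \eqref{pick} gives $a\le\kappa_0:=2\cdot4^n$ a.e.\ on $D$. It remains to bound $J:=\int_Da$ from below. Let $G$ be the event that $X_t\in D$ for all $t\le1$ and $|X_1|<1$. Then $\PP(G)\ge c_1$ for some $c_1=c_1(m)>0$, and
$$\E\{S;G\}\le\vartheta(J):=\int_0^1\kappa_0\wedge(t^{-m/2}J)\dd t .$$
Note that $\vartheta(J)\to0$ as $J\to0$. Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $\BB(0,1)$. We have $U\ge1-S/\ve^2$ and $\E(\chi\sqrt a)^p(X_1)\le\kappa_0^{p/2-1}J$. So \eqref{test} for $(\chi,\varphi_1)$ gives, for every $\ve>0$,
$$c_1-\frac{\vartheta(J)}{\ve^2}\le\E\{\chi(X_1)U\}\le C\ve+CJ^{1/p}.$$
Taking $\ve=c_1/(2C)$ we find $J\ge c$. This proves \eqref{goal}.
\end{proof}

For the remaining implication we use the following result. It is the implication (iii)$\Rightarrow$(v) of \cite[Theorem C]{BY} with $R_0=\infty$, stated for Lebesgue measure and in our normalization.

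\begin{thm}[Baudoin--Yang]\label{TBY} Let $(\mathscr E,\F)$ be a regular, strongly local, symmetric Dirichlet form on $L^2(\R^n)$ whose energy measures have densities $\frac12\Gamma(f)$, and let $P_t$ be its semigroup. Assume the following.
\begin{enumerate}
\item[$(i)$] $\rho(z,z')=\sup\{f(z)-f(z'):f\in C(\R^n)\cap\F_{loc},\ \Gamma(f)\le1\}$ is a finite complete metric inducing the usual topology, and Lebesgue measure is doubling for $\rho$.
\item[$(ii)$] $P_t$ has a finite, strictly positive, jointly continuous kernel.
\item[$(iii)$] $\|\sqrt{\Gamma(P_tf)}\|_\infty\le C_1t^{-1/2}\|f\|_\infty$ for all $t>0$ and all $f\in\Bb(\R^n)$ with compact support.
\end{enumerate}
Then $\sqrt{\Gamma(P_tf)}\le CP_t\sqrt{\Gamma(f)}$ a.e.\ for all $f\in\F$ and $t>0$, where $C$ depends only on $C_1$ and the doubling constant.
\end{thm}

\begin{proof}[Proof of $(1)\Rightarrow(3)$] Let $\F$ consist of the $f\in L^2(\R^{m+d})$ for which the distributions $\nabla_xf$ and $\sigma^*\nabla_yf=(\sum_j\partial_{y_j}(\sigma_{jk}f))_k$ belong to $L^2$, and let $\mathscr E(f,f)=\frac12\int\Gamma(f)$. This form is closed. Cutting off in $x$ and mollifying in $y$ approximates any $f\in\F$ by $H^1$ functions with bounded support in $x$, so $C_c^\infty$ is a core. Hence $(\mathscr E,\F)$ is a regular strongly local Dirichlet form with energy densities $\frac12\Gamma(f)$. The Fourier transform in $y$ decomposes it into the forms of the Schr\"odinger operators $\frac12(-\Delta_x+\la A\xi,\xi\ra)$, $\xi\in\R^d$. Since
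$$\widehat{P_tf}(x,\xi)=\E^x\big\{\e^{-\la Q_t\xi,\xi\ra/2}\hat f(X_t,\xi)\big\},$$
the Feynman--Kac formula shows that its semigroup is $P_t$. Condition (iii) follows from (2). We check (i) and (ii).

(i) For $z=(x,y)$ let
$$E(z,r)=\big\{(x',y'):|x'-x|^2+|A_r(x)^{-1/2}(y'-y)|^2<r^2\big\}.$$
We claim that
\begin{equation}\label{box}
\big\{\rho(z,\cdot)<r/\sqrt K\big\}\subset E(z,r)\subset\big\{\rho(z,\cdot)\le(3d+4)r\big\}.
\end{equation}
By \eqref{scale} we may take $z=0$, $r=1$ and $A_1(0)=I$, so that $E(z,r)$ is the Euclidean unit ball. The function $z'\mapsto K^{-1/2}(1-|z'|)^+$ is admissible in the definition of $\rho$, which gives the first inclusion.

Conversely, let $f$ be admissible. Then $f$ is $1$-Lipschitz in $x$. Mollifying in $y$, we see that for all $w$ in a subset $\Omega$ of $\BB(0,1)$ of full measure,
$$|f(w,y'+\sigma(w)u)-f(w,y')|\le|u|,\qquad y',u\in\R^d .$$
Since $A_1(0)=I$, the set $\Sigma=\{\sigma(w)u:w\in\Omega,\ |u|\le1\}$ satisfies $\sup_{\eta\in\Sigma}\la\eta,\xi\ra\ge|\xi|$ for all $\xi$. So its convex hull contains the open unit ball. As $\Sigma$ is star-shaped, Carath\'eodory's theorem shows that each $y'$ with $|y'|<1$ is a sum of $d+1$ elements of $\Sigma$. Translation by one element $\sigma(w)u$ changes $f(0,\cdot)$ by at most $3$: move from $0$ to $w$, translate, and move back. Hence $|f(x',y')-f(0,0)|\le3(d+1)+1$ on the unit ball, and \eqref{box} is proved.

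The ellipsoids $E(z,r)$ are bounded open neighborhoods of $z$ which shrink to $z$ as $r\to0$. So $\rho$ separates points and induces the Euclidean topology. It is finite by connectedness, and complete because $\rho$-bounded sets are bounded. The volume of $E(z,r)$ is a constant times $r^{m+d}(\det A_r(x))^{1/2}$. Thus Lemma \ref{L31} and \eqref{box} give doubling, with a constant depending only on $m,d,K$.

(ii) Since $Q_t$ is a.s.\ invertible, the law of $Z_t$ under $\PP^z$ has an a.e.\ positive density $k_t(z,\cdot)$. For $f\ge0$, the bound $g_{Q_t}\le(\det Q_{t/2})^{-1/2}$ and the Markov property at time $t/2$ give
$$P_tf(z)\le Ct^{-m/2}\,\E^x(\det Q_{t/2})^{-1/2}\,\|f\|_{L^1}.$$
By \eqref{scale} and Lemmas \ref{L31} and \ref{L32}, the expectation is locally bounded in $x$. So $z\mapsto k_t(z,\cdot)$ is locally bounded in $L^\infty$. By \eqref{Fr} it is continuous in $L^1$, and hence in $L^2$. As $P_t$ is symmetric, it has the kernel
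$$p_t(z,z')=\la k_{t/2}(z,\cdot),k_{t/2}(z',\cdot)\ra_{L^2}=\la P_{t-2s}k_s(z,\cdot),k_s(z',\cdot)\ra_{L^2},\qquad0<s<t/2 .$$
The first expression is finite and strictly positive, and the second is continuous in $(t,z,z')$. Theorem \ref{TBY} now gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}] (a) For $l\ge0$, the supremum and the mean of $|w|^{2l}$ over $\BB(x,r)$ are both comparable with $(|x|^2+r^2)^l$. So {\bf(RH)} holds and $A_{\sqrt T}(x)\ge c(|x|^2+T)^lI$. Apply Theorems \ref{T2} and \ref{T3}.

(b) For each $\xi$, the function $\la A\xi,\xi\ra$ is a nonnegative polynomial of degree at most $2n$. On polynomials of this degree, the $L^\infty$ and $L^1$ norms over the unit ball are equivalent. By translation and dilation, {\bf(RH)} holds with $K=K(m,n)$.
\end{proof}

\section{An extension}

We finally replace \eqref{sde} by
\begin{equation}\label{sde2}
\begin{cases}{\rm d}X_t=\sigma_1(X_t)\dd B_t+b_1(X_t)\dd t,\\ {\rm d}Y_t=\sigma(X_t)\dd\tilde B_t+b_2(X_t)\dd t.\end{cases}
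\end{equation}
Here $\sigma_1$ and $b_1$ are bounded and Lipschitz, $\sigma_1\sigma_1^*\ge cI$ for some $c>0$, and $\sigma,b_2$ are Borel measurable and locally bounded. In \cite[Section 4]{W} this model is treated for $C^1$ coefficients under an analogue of \eqref{WA}.

Let $h_s(x,w)$ be the transition density of $X$. It is classical (see \cite{F} and \cite[Theorem 1.2]{MPZ}) that $h_s$ is $C^2$ in $x$ and that there is $C_1\ge1$ such that, for $s\in(0,T]$ and $j=0,1,2$,
\begin{equation}\label{aron}
|\nabla_x^jh_s(x,w)|\le\frac{C_1}{s^{(m+j)/2}}\,\e^{-|x-w|^2/(C_1s)},\qquad h_s(x,w)\ge\frac{\e^{-C_1|x-w|^2/s}}{C_1s^{m/2}}.
\end{equation}
Keep the definitions of $Q_{s,t}$ and $s_k$, and put
$$\eta_s=Y_T-y-\int_s^Tb_2(X_t)\dd t,\qquad R_k=\frac{g_{Q_{s_k,T}}(\eta_{s_k})}{g_{Q_T}(\eta_0)}.$$

\begin{thm} If $\E^x\|Q_T^{-1}\|^{1/2}<\infty$, then the conclusions of Theorem \ref{T1}$(1)$ hold for the semigroup of \eqref{sde2} with
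$$M_T(v)=\la Q_T^{-1}v_2,\eta_0\ra+\sum_{k=1}^\infty\nabla_{v_1}\log h_{s_k}(\cdot,X_{s_k})(x)\,(R_k-R_{k-1}).$$
\end{thm}

\begin{proof} We follow Section 2, with each density $g_{Q_{s,t}}$ now centered at $\int_s^tb_2(X_r)\dd r$. Three estimates have to be adjusted.

First, It\^o's formula gives $\PP^w(\tau\le t)\le|w-x|^2+Ct$ in place of the second part of \eqref{exit}.

Second, on $\{\tau>s\}$ the centers of the two Gaussian laws compared in \eqref{tv} differ by at most $Cs$. This adds at most
$$C\big\{1\wedge(s\lambda(Q')^{-1/2})\big\}\le C\{s+\psi_s(Q')\}$$
to their distance. So we add $s$ to $\Phi_s$, which is harmless since $s\le\gamma(s)$.

Third, by \eqref{aron}, inequality \eqref{hk} holds with $h_{\Lambda s}$ in place of $h_{2s}$, where $\Lambda=2C_1^2$ and $s\le T/\Lambda$. In the proof of Lemma \ref{L22}, the matrices $Q_{3s,T+s}$ and $Q_{2s,T}$ then become $Q_{(\Lambda+1)s,\,T+(\Lambda-1)s}$ and $Q_{\Lambda s,\,T+(\Lambda-2)s}$. The proof of \eqref{shift} applies to them with $3$ replaced by $\Lambda+1$.

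Hence \eqref{three} and \eqref{term} hold when $s_k\le T/\Lambda$. For the finitely many other $k$ they follow from \eqref{aron}, from $\gamma(s_k)\ge s_k$, and from the trivial bound $2$ for the distance between two sub-probability measures. The rest of the proof of Theorem \ref{T1}(1) is unchanged.
\end{proof}

\end{document}
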